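# Corners as Pacemakers in the Complex Ginzburg-Landau Equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The two-dimensional complex Ginzburg-Landau equation is studied in convex domains with null Dirichlet conditions. When the two dispersion coefficients are close, a stable target state is proved to exist, in a parameter range independent of the size of the domain. In a large polygon the sharpest corners entrain the whole system, and the emission angle fixed by their frequency is obtained to second order. In the square this angle is close to 45 degrees but strictly larger.

## 1. Introduction

An extended medium near the onset of oscillations is described by the complex Ginzburg-Landau (CGL) equation

$$\partial_tA=A+(1+i\alpha)\nabla^2A-(1+i\beta)|A|^2A. \tag{1}$$

The real parameters $\alpha$ and $\beta$ measure linear and nonlinear dispersion. We consider Eq. (1) in a bounded convex planar domain $D_0$, with $A=0$ on the walls and $1+\alpha\beta>0$. A *frozen state* is a nonzero solution $A=e^{-i\Omega t}U(x)$, and a *target* is a frozen state without zeros inside $D_0$.

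Eguíluz, Hernández-García and Piro [1999] found robust targets numerically in squares, circles and stadia. In the square the corners acted as pacemakers, and waves left the walls at an angle near, but not equal to, 45 degrees. The same authors [2001] later gave a family of exact tilted waves at a single wall and matched them to solutions of the phase equation. One angle remained free. To fix it they offered a heuristic argument containing an unknown constant, and the approximation that the fronts are straight.

The rigorous results known to us concern other regimes. They include standing waves for nearly linear or nearly variational equations [Cazenave et al., 2014; Cipolatti et al., 2015], bifurcation from Dirichlet eigenvalues [Correia & Figueira, 2018, 2022], and spirals in symmetric domains [Dai, 2021; García-Azpeitia et al., 2025]. The implicit function theorem gives a target when $|\beta-\alpha|$ is below a threshold that depends on $D_0$. This says nothing about entrainment, which sets in only at sizes of order $|\beta-\alpha|^{-2}$.

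In this paper we prove existence and stability of targets with a threshold independent of size, prove entrainment by corners, and determine the free angle. We first recall the two known facts needed to state the results.

The first is Hagan's [1982] reduction to one parameter. Put

$$q=\frac{\beta-\alpha}{1+\alpha\beta},\qquad b=\frac1{1-\alpha q}. \tag{2}$$

Multiplying the equation for $U$ by $\bar U$ and integrating gives $\Omega=\beta+(\alpha-\beta)K^2$, where $K^2=\int|\nabla U|^2/\int|U|^2\in(0,1)$. Let $\sigma^2=K^2+b(1-K^2)$, $k=K/\sigma$ and $U(x)=\sigma b^{-1/2}u(\sigma x)$. Then

$$\nabla^2u+k^2u+(1+iq)(1-k^2-|u|^2)u=0\quad\text{in }D=\sigma D_0, \tag{3}$$

with $\sigma=1+O(q)$. For a target we write $u=\rho e^{i\theta}$. Complex conjugation reverses the signs of $\alpha,\beta,q$ and $\theta$, so we take $q>0$.

The second is the tilted hole [Nozaki & Bekki, 1984; Eguíluz et al., 2001]. With $n$ the distance from a straight wall and $\tau$ the coordinate along it, Eq. (3) is solved by

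$$u=\sqrt{1-k^2}\,\tanh(\lambda n)\,(\cosh\lambda n)^{-i\nu}e^{-ip\tau}, \tag{4}$$

where $2\lambda^2=1-p^2$, $k^2=p^2+\nu^2\lambda^2$, and $\nu=2q/3+O(q^3)$ is the positive root of $3\nu=q(2-\nu^2)$. Far from the wall, the wavevector makes an angle $\chi$ with it, where $k\sin\chi=\nu\lambda$. Hence

$$\frac{\beta-\Omega}{\Omega-\alpha}=\frac{bk^2}{1-k^2}=\frac{bq\nu}{3\sin^2\chi}. \tag{5}$$

We call the angle $\chi$ that Eq. (5) assigns to a frequency $\Omega$ its *emission angle*. At a corner of opening $2\phi$, the straight-front approximation is $\chi=\phi$.

## 2. Boundary effects

The first result covers squares, circles and stadia alike. Here $B_R$ is the disc of radius $R$ about a fixed point.

**Theorem 1.** *Given $\Lambda\ge1$ and $\alpha_0>0$, there are $q_0,C>0$ with the following property. Let $D_0$ be convex, with $B_R\subset D_0\subset B_{\Lambda R}$ for some $R\ge4$, and let $|\alpha|\le\alpha_0$ and $0<q\le q_0$. Up to a constant phase, Eq. (1) has exactly one target with $\sup|\nabla\theta|\le q^{2/3}$. It satisfies $|\nabla\theta|\le Cq\log(1/q)$ and is orbitally asymptotically stable in $H^1_0(D_0)$.*

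To describe corners, let $f_\phi$ be the positive solution of $\nabla^2f+f-f^3=0$ in the wedge of opening $2\phi<\pi$ that vanishes on its sides. It is the increasing limit of the solutions in bounded domains. Let $T_\ell$ be the part of the wedge cut off by the perpendiculars to the walls at distance $\ell$ from the vertex, and define

$$S(\phi)=\frac43\cot\phi+\lim_{\ell\to\infty}\Big[\int_{T_\ell}f_\phi^2(1-f_\phi^2)\,dx-\frac{2\sqrt2}{3}\ell\Big]. \tag{6}$$

**Theorem 2.** *Let $\Pi$ be a fixed convex polygon with smallest angle $2\phi$, and let $D_0=R\Pi$ with $R\ge q^{-3}$. Let $V$ be the set of vertices of $D$ with angle $2\phi$, and let $\mathbf e$ denote the inward unit bisector at a vertex. As $q\to0$, uniformly in $R$ and $|\alpha|\le\alpha_0$, the target of Theorem 1 has these properties.*

*(a) Its frequency is given by Eq. (5) with*

$$\chi=\phi-S(\phi)\,q^2+o(q^2). \tag{7}$$

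*(b) With the origin at any vertex in $V$, $\theta(x)-\theta(0)=-k\,\mathbf e\cdot x+o(1/q)$ on $|x|\le Nq^{-2}$, for each fixed $N$. Moreover, for some $c>0$,*

$$\theta(x)\le\max_V\theta-cq\operatorname{dist}(x,V)\quad\text{whenever }\operatorname{dist}(x,V)\ge q^{-2}\log(1/q).$$

*(c) In the square, the mean of $|\nabla\theta+k\mathbf e|^2$ over $D$ is $o(k^2)$, where $\mathbf e$ belongs to the nearest corner. Furthermore $2/9\le-S(\pi/4)\le2/3$.*

For $q>0$ the group velocity points along $-\nabla\theta$, so (b) identifies the sharpest corners as the sources of the pattern.

In the proofs, the constants $C,c>0$ depend only on $\Lambda$, $\alpha_0$ and, where relevant, $\Pi$. Unless stated otherwise we work in $D$, with $B_R\subset D\subset B_{\Lambda R}$ and $R\ge3$.

### The real profile

Let $d(x)$ be the distance to $\partial D$ and $F(n)=\tanh(n/\sqrt2)$. Let $f\in H^1_0(D)$ be the unique positive solution of $\nabla^2f+f-f^3=0$ [Brezis & Oswald, 1986]. Comparison with half-planes and inscribed discs, together with interior estimates, gives:

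- $f\le F(d)$ and $|\nabla f|\le C$;
- $f\ge c$ for $d\ge5/2$, because $5/2$ exceeds the first zero of the Bessel function $J_0$;
- $1-f\le Ce^{-d}$, with the same bound on the derivatives of $f$ for $d\ge1$.

The profile is also log-concave, by an argument of Lions [1981]. It is the long-time limit of the real equation started from $1$. The Dirichlet heat flow preserves log-concavity [Brascamp & Lieb, 1976], and the flow of $\dot f=f-f^3$ acts on $\log f$ by an increasing concave map. Trotter's formula combines the two.

Put $dm=f^2dx$ and $\ell_0=3(\Lambda+1)$. For $x\in D$, $\ell\ge\ell_0$ and $g\ge0$,

$$m(B(x,\ell))\ge c\min(\ell,R)^2,\qquad\int_{B(x,\ell)\cap D}g(d)\,dx\le2\pi\ell\int_0^\infty g. \tag{8}$$

Indeed, $B(x,\ell)\cap D$ contains a disc of radius $\min(\ell/(\Lambda+1),R)\ge3$, and the level curves of $d$ are convex.

Suppose $H>0$ and $|\nabla\log H|\le s\le1$, and put $\bar s=s+1/R$. Covering $D$ by discs of radius $\ell_0\min(1/s,R)$, on each of which $H$ varies by a bounded factor, gives

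$$\int g(d)H\,dx\le C\bar s\int_0^\infty\! g\int H\,dm,\qquad\oint H\le C\bar s\int H\,dm,\qquad\sup H\le C\bar s^2\!\int H\,dm. \tag{9}$$

Let $Lw=f^{-2}\nabla\cdot(f^2\nabla w)$, self-adjoint in $L^2(dm)$ with form domain $\{w:fw\in H_0^1\}$, and let $P_t=e^{tL}$. Lipschitz functions lie in the form domain, so integration by parts produces no boundary terms.

A convex set with a log-concave measure satisfies the curvature condition RCD$(0,\infty)$. This gives the Bakry-Émery estimates [Ambrosio et al., 2014, Sec. 6]

$$|\nabla P_th|^2\le P_t|\nabla h|^2,\qquad\|\nabla P_th\|_\infty\le(2t)^{-1/2}\|h\|_\infty. \tag{10}$$

It also bounds the kernel of $P_t$ by $C[m(B(x,\sqrt t))\,m(B(x',\sqrt t))]^{-1/2}e^{-|x-x'|^2/5t}$ [Tamanini, 2019, Sec. 4]. By (8),

$$P_th(x)\le\frac Ct\int e^{-|x-x'|^2/5t}h(x')\,dm(x')\quad\text{for }h\ge0,\ \ell_0\le\sqrt t\le8\Lambda R. \tag{11}$$

Let $X$ be the space of Lipschitz functions with bounded $Lw$, normed by $\|w\|_\infty+\|\nabla w\|_\infty+\|Lw\|_\infty$. For every $\ell>0$, Duhamel's formula gives

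$$|\nabla w|\le|\nabla P_{\ell^2}w|+\int_0^{\ell^2}|\nabla P_tLw|\,dt. \tag{12}$$

In particular $\|\nabla w\|_\infty\le\|w\|_\infty/\ell+2\ell\|Lw\|_\infty$, so $X$ embeds compactly in the Lipschitz functions. Hence $L$ plus bounded lower-order terms is Fredholm of index zero from $X$ to $L^\infty$.

**Lemma 1.** *(a) The operator $-L+2f^2:X\to L^\infty$ has an inverse of norm at most $C$.*

*(b) There is $\delta_1\in(0,1)$ such that $\int H|w|^2dm\le C\int H(|\nabla w|^2+2f^2|w|^2)\,dm$ whenever $|\nabla\log H|\le\delta_1$.*

*(c) If $\|h\|_\infty\le c$, the positive solution of $\nabla^2\rho+(1-h-\rho^2)\rho=0$ in $H_0^1$ is $fe^r$, with $\|r\|_X\le C\|h\|_\infty$.*

*Proof.* Let $T=\ell_0^2$. By (11), $P_Tf^{-2}\le C$, so $P_Tf^2\ge c$ by Jensen's inequality. The function $\psi=T+1-\int_0^TP_tf^2dt$ lies in $[1,T+1]$, and

$$(-L+2f^2)\psi=P_Tf^2+f^2(2\psi-1)\ge c.$$

The maximum principle and (12) give (a). By symmetry and interpolation the inverse is also bounded in $L^2(dm)$. This is (b) for $H=1$, and applying it to $\sqrt H\,w$ gives the general case.

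For (c), solve $(-L+2f^2)r=-h+|\nabla r|^2-f^2(e^{2r}-1-2r)$ by contraction in $X$, and use uniqueness of the positive solution. ∎

### A bound on the phase gradient

The next lemma is the source of the uniformity in $R$.

**Lemma 2.** *Let $v\in X$ be real, with $s=\|\nabla v\|_\infty\le1/(8\ell_0)$. Suppose $Lv+|\nabla v|^2=\mu+\Gamma$, where $\mu$ is constant and $|\Gamma|\le\varepsilon+g(d)$. Suppose that $g\ge0$ and that both $\sup g$ and $\int g$ are at most $g_0\le1/2$. Then*

$$s\le C\big(\sqrt\varepsilon+g_0\log(1/g_0)\big),\qquad\mu\le\varepsilon+Cg_0(s+1/R).$$

*Proof.* Integrating the equation against $e^{2v}dm$ gives $\int(\mu+\Gamma)e^{2v}dm\le0$. The bound on $\mu$ follows from (9).

We may assume $s>\max(\sqrt\varepsilon,g_0)$. Take $\ell=\min(8\Lambda R,1/(8s))$ in (12). The constant $\mu$ contributes no gradient. By (8) and (11), $P_{t/2}\,g(d)\le Cg_0\min(1,t^{-1/2})$. Thus, by (10), the integral in (12) is at most

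$$s/4+\varepsilon/s+Cg_0\log(1/s).$$

If $\ell=8\Lambda R$, then $\operatorname{osc}v\le2\Lambda Rs$ gives $|\nabla P_{\ell^2}v|\le s/4$.

Otherwise $\ell=1/(8s)$ and $\mu\le\varepsilon+Cg_0s$. Testing the equation with $\eta^2$ gives

$$\int\eta^2|\nabla v|^2dm\le4\int|\nabla\eta|^2dm+2\int(\mu+\Gamma)\eta^2dm.$$

In two dimensions, for any $\delta>0$, there is a function $\eta_0(x)\ge e^{-|x|^2/10}$ with Gaussian decay and $\int|\nabla\eta_0|^2\le\delta$. One takes the maximum of this Gaussian and a wide logarithmic cutoff. With $\eta=\eta_0((\cdot-x)/\ell)$, Eqs. (8), (10) and (11) give

$$|\nabla P_{\ell^2}v(x)|^2\le C\delta s^2+C_\delta(\varepsilon+g_0s).$$

Fix $\delta$ with $C\delta\le1/16$. In both cases $s\le s/2+C(\sqrt\varepsilon+\sqrt{g_0s}+g_0\log(1/g_0))$, which proves the claim. ∎

Consider a target with $M:=\max(\|\nabla\theta\|_\infty,q)\le q^{2/3}$. Lemma 1(c) with $h=|\nabla\theta|^2$ gives $u=fe^w$, where $w=r+i\theta$ and $\|r\|_X\le CM^2$. Equation (3) becomes

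$$\mathcal N_k(w):=Lw+\nabla w\cdot\nabla w-f^2(e^{2r}-1)+iq(1-k^2-f^2e^{2r})=0, \tag{13}$$

so $\theta\in X$. The combination $\operatorname{Im}\mathcal N_k-q\operatorname{Re}\mathcal N_k=0$ reads

$$L\theta+q|\nabla\theta|^2+q(1-f^2-k^2)+2\nabla r\cdot\nabla\theta-q(Lr+|\nabla r|^2)=0. \tag{14}$$

In the Cole-Hopf variable $Z=e^{q\theta}$, with $\mu=q^2k^2$, this is

$$LZ=[\mu-q^2(1-f^2)+\Gamma_1]Z,\qquad\Gamma_1=q^2(Lr+|\nabla r|^2)-2q\nabla r\cdot\nabla\theta. \tag{15}$$

**Lemma 3.** *For small $q$, such a target satisfies $|\Gamma_1|\le CqM^4+CqM^3e^{-Md}$ and $M\le Cq\log(1/q)$.*

*Proof.* Clearly $|\Gamma_1|\le CqM^3$ everywhere. For $d\ge1/M$ we may replace $f$ by $1$, with errors $O(e^{-1/M})$. There, interior $W^{2,p}$ and Schauder estimates give $|\partial^2\theta|\le CM$ and $|\partial^2r|\le CM^2$.

Differentiating the imaginary part of (13) gives $\nabla^2\partial_j\theta=O(M^3)$. The gradient estimate for Poisson's equation on discs of radius $1/M$ then gives $|\partial^2\theta|\le CM^2$ for $d\ge3/M$.

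In that region, differentiating the real part gives $(-\nabla^2+2)\partial_jr=O(M^3)$. Comparison and interior estimates yield $|\partial r|+|\partial^2r|\le CM^3$ for $d\ge5/M$. This proves the bound on $\Gamma_1$.

Since $M^2\le q$, Lemma 2 applies to $v=q\theta$ with $\varepsilon=CqM^4$ and $g_0=Cq^2$. It gives $M\le Cq^{-1/2}M^2+Cq\log(1/q)$. The first term is at most $Cq^{1/6}M$ and can be absorbed. ∎

### Stability and existence

**Lemma 4.** *For small $q$, the linearization of Eq. (1) at such a target, in the rotating frame, has an algebraically simple zero eigenvalue. All its other eigenvalues have negative real part.*

*Proof.* Perturb $u$ to $u(1+y+iv)$ and put $L_\rho=L+2\nabla r\cdot\nabla$. After a positive rescaling of the eigenvalue $z$, the problem for complex $y,v$ is

$$\begin{aligned}z(y+\alpha v)&=L_\rho y-2\nabla\theta\cdot\nabla v-2\rho^2y,\\ z(v-\alpha y)&=L_\rho v+2\nabla\theta\cdot\nabla y-2q\rho^2y.\end{aligned} \tag{16}$$

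Minus the right-hand side has the bilinear form

$$\mathcal B(y,v;y',v')=\int\big[\nabla y\cdot\nabla y'+\nabla v\cdot\nabla v'+2\rho^2y(y'+qv')+2\nabla\theta\cdot(y'\nabla v-v'\nabla y)\big]\rho^2dx.$$

We use an adjoint null vector as a weight, in the way one uses the invariant density of a Markov process. A real pair $(J,H)\in X^2$ satisfies $\mathcal B(\cdot,\cdot;J,H)=0$ when

$$\begin{aligned}L_\rho H&=-2(\nabla\theta\cdot\nabla J+JL_\rho\theta),\\(-L_\rho+2\rho^2)J&=-2(\nabla\theta\cdot\nabla H+HL_\rho\theta+q\rho^2H).\end{aligned} \tag{17}$$

By (13), $|L_\rho\theta|\le Cq$. Fix a small $\delta>0$, and then take $q_0$ so small that $\sqrt M\ll\delta$. Suppose for the moment that (17) has a solution with

$$H>0,\qquad|\nabla H|+|J|+|\nabla J|\le\delta H. \tag{18}$$

With norms in $L^2(H\rho^2dx)$, put

$$Q_0=\|y\|^2+\|v\|^2,\qquad Q_1=\|\nabla y\|^2+\|\nabla v\|^2+2\|\rho y\|^2.$$

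Lemma 1(b) gives $\|y\|^2\le CQ_1$. Testing (16) with $(H\bar y+J\bar v,\,H\bar v)$ gives $z\Xi=-B$, where

$$\Xi=Q_0+\int[\alpha H(v\bar y-y\bar v)+J(y+\alpha v)\bar v]\rho^2dx$$

and $B=\mathcal B(y,v;H\bar y+J\bar v,H\bar v)$. Subtracting $\mathcal B(y\bar v,|v|^2/2;J,H)=0$ leaves

$$B=Q_1+iI+\int\big[\bar y\nabla y\cdot\nabla H+(J\nabla y-y\nabla J)\cdot\nabla\bar v+4H\nabla\theta\cdot\operatorname{Re}(\bar y\nabla v)\big]\rho^2dx,$$

with the real number $I=\int\operatorname{Im}(\bar v\nabla v)\cdot(\nabla H+2J\nabla\theta)\rho^2dx$.

The integral displayed in $B$ is $O(\delta)Q_1$, and $\operatorname{Re}\Xi=(1+O(\delta))Q_0$. Also $|I|\le C\delta\|v\|\|\nabla v\|$ and $|\operatorname{Im}\Xi|\le C\|y\|\|v\|$, so $|I\operatorname{Im}\Xi|\le C\delta Q_0Q_1$. Therefore

$$-|\Xi|^2\operatorname{Re}z=\operatorname{Re}(B\bar\Xi)\ge\tfrac12Q_0Q_1. \tag{19}$$

Thus $\operatorname{Re}z<0$ unless $y=0$ and $v$ is constant. A Jordan chain over this mode would require $\int(\alpha J+H)\rho^2dx=0$, which (18) excludes.

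It remains to obtain (18). Replace $(\theta,q)$ by $(t\theta,tq)$ in (16) and (17), with $0\le t\le1$ and $\rho$ fixed. The calculation above is unaffected. At $t=0$ the pair $(0,1)$ satisfies (18). The set of $t$ for which such a pair exists is closed, by compactness after normalizing $\max H=1$.

To see that it is open, we first improve (18). By (17) and (18), $|LH|\le CMH$, so Lemma 2 with $g=0$ gives $|\nabla\log H|\le C\sqrt M$. Then $(-L+2f^2)(J/H)=O(\sqrt M)$, and Lemma 1(a) gives $\|J/H\|_X\le C\sqrt M$. Hence (18) holds with $\delta/2$.

System (17) has index zero. It always has a nontrivial kernel, because its first equation is a divergence divided by $\rho^2$. Where (18) holds, that kernel is one-dimensional by (19) and the Fredholm alternative. It therefore varies continuously in $X^2$ for nearby $t$, and (18) persists. So (18) holds at $t=1$. ∎

*Proof of Theorem 1.* Fix $D_0$ and $\alpha$, and let $\beta=(\alpha+q)/(1-\alpha q)$ with $0\le q\le q_0$. In this proof, $f$, $m$ and $X$ refer to $D_0$.

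For a target with $|\nabla\theta|\le q^{2/3}$, Lemma 1(c) applies to $\sqrt b\,|U|$ with $h=1-\sigma^2(1-|\nabla\theta|^2)=O(q)$. Hence $U=fe^w$, and $w$ is bounded in $X$ once we normalize $\int\operatorname{Im}w\,dm=0$. By the compact embedding and the equation, the set $\Sigma$ of these triples $(q,w,\Omega)$ is compact.

The equation for $U$, divided by $U$, is a smooth map into $L^\infty$. Its $w$-derivative is the linearization, which has index zero, and its $\Omega$-derivative is the constant $i$. By Lemma 4, $i$ spans the kernel of the linearization and is not in its range. The implicit function theorem therefore continues each point of $\Sigma$ uniquely in $q$.

The continuation stays in $\Sigma$. For $q>0$ this follows from Lemma 3. At $q=0$ the only point is $w=0$, $\Omega=\alpha$, and the branch through it has $w=O(q)=o(q^{2/3})$. So $\Sigma$ is a covering of $[0,q_0]$ with one sheet, which proves existence and uniqueness.

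For a semilinear parabolic equation, a curve of equilibria attracts nearby solutions if zero is a simple eigenvalue and the remaining spectrum lies strictly in the left half-plane [Henry, 1981, Sec. 5.1]. Here the linearization is sectorial with compact resolvent, and the cubic term is smooth from $H_0^1$ to $L^2$. Lemma 4 completes the proof. ∎

### Entrainment by corners

Now let $D$ be as in Theorem 2. We write $\tilde O(q^j)$ for a quantity bounded by $Cq^j\log^C(1/q)$. Lemmas 2 and 3 give $\nabla\log Z=\tilde O(q^2)$ and $\mu=\tilde O(q^4)$.

Let $f'$ be the profile $F(n)$ of one side, or the wedge profile of two adjacent sides. If $\varrho(x)$ is the distance to the remaining sides, then

$$0\le f'-f\le Ce^{-c\varrho}. \tag{20}$$

Indeed, $z=f'-f$ solves $-\nabla^2z+(f'^2+f'f+f^2-1)z=0$, and Lemma 1(b) says that $-\nabla^2+3f^2-1\ge c$ on $H_0^1$. So $c\int\eta^2z^2\le\int|\nabla\eta|^2z^2$ when $\eta$ vanishes on the remaining sides. Take $\eta=e^{-c'|\cdot-x|}$ with small $c'$, cut off at radius $\varrho$, and use local boundedness.

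For a single side and large $\varrho$, odd reflection gives the same bound for $\nabla z$ and $\nabla\log(f/F(n))$. Letting $R\to\infty$ in (20) also shows that the limit (6) exists.

Let $k_*$ be the value of $k$ given by (5) for $\chi=\phi$, and put

$$\kappa=qk_*,\qquad\gamma=\kappa\sin\phi=\tfrac{\sqrt2}3q^2+O(q^4).$$

For any $Y>0$ with $\nabla\log Y=\tilde O(q^2)$, we claim that

$$\int\nabla Z\cdot\nabla Y\,dx+\mu\int ZY\,dx-\gamma\oint ZY=\tilde O(q^5)\int ZY\,dx. \tag{21}$$

To prove it, integrate (15) against $Y\,dm$ and use (9) with $H=ZY$. Relative to $\int ZY$, the term $\Gamma_1$ contributes $\tilde O(q^5)$. Replacing $dm$ by $dx$ in the first two terms costs $\tilde O(q^6)$.

The remaining term is $q^2\int f^2(1-f^2)ZY\,dx$. By (20), $f-F(d)$ decays exponentially with the distance from the vertices. Integrating across the wall layer, with $\int_0^\infty F^2(1-F^2)=\sqrt2/3$, gives $\gamma\oint ZY$. The error is $\tilde O(q^4)\oint ZY+O(q^2)\sup ZY$, again of relative size $\tilde O(q^6)$. This proves (21).

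Equation (21) is an approximate Robin eigenvalue problem. For the exact Robin problem, the dominance of the sharpest corner is known [Lacey et al., 1998; Levitin & Parnovski, 2008]. We use two families of test functions. First, $Y=Z_1^2/Z$ gives

$$\int Z_1^2\Big|\nabla\log\frac Z{Z_1}\Big|^2dx=\int Z_1^2\big(\mu+|\nabla\log Z_1|^2+\tilde O(q^5)\big)dx-\gamma\oint Z_1^2. \tag{22}$$

Second, let $\xi$ be a Lipschitz vector field whose outward normal component is $\gamma$. The divergence theorem gives $\gamma\oint\psi^2\le\int[|\nabla\psi|^2+(|\xi|^2+\nabla\cdot\xi)\psi^2]$. With $\psi=Ze^h$ and the Agmon-type choice $Y=Ze^{2h}$, we obtain

$$\int\big(\mu-|\xi|^2-\nabla\cdot\xi-|\nabla h|^2-\tilde O(q^5)\big)Z^2e^{2h}dx\le0. \tag{23}$$

For $\ell\le cR$ we construct $\xi$ as follows. Within distance $\ell$ of a vertex of opening $2\phi_j$, it is the constant $-\gamma\mathbf e_j/\sin\phi_j$. Beyond distance $2\ell$ from the vertices, it is $\gamma$ times the outward normal of the nearest side, cut off at depth $c\ell$. In between we take convex combinations. Then $|\xi|\le\kappa$ and $|\nabla\xi|\le C\gamma/\ell$. Moreover $|\xi|\le(1-c)\kappa$ beyond distance $2\ell$ from $V$.

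*Proof of Theorem 2(b).* Taking $\ell=cR$ and $h=0$ in (23) gives $\mu\le\kappa^2+\tilde O(q^5)$.

Put the origin at a vertex in $V$ and let $Z_0=e^{-\kappa\mathbf e\cdot x}$. The divergence theorem gives $\gamma\oint Z_0^2=2\kappa^2\int Z_0^2$, up to $O(e^{-c/q})$. Also $\int Z_0^2\sim\tan\phi/(2\kappa^2)$. Since the left side of (22) is nonnegative, the choice $Z_1=Z_0$ yields

$$\mu=\kappa^2+\tilde O(q^5),\qquad\int Z_0^2|\nabla\log(Z/Z_0)|^2dx=\tilde O(q). \tag{24}$$

In the variable $q^2x$, the gradient of $\log(Z/Z_0)$ is $\tilde O(1)$, and its squared $L^2$ norm on bounded sets is $\tilde O(q)$. Its $L^4$ norm there tends to zero. Morrey's inequality gives the first statement of (b).

Next take $\ell=N/\gamma$ and $h=c'\gamma\operatorname{dist}(x,V)$, with $N$ large and $c'$ small, both fixed. The bracket in (23) is at least $c\gamma^2$ beyond distance $2\ell$ from $V$, and at least $-C\gamma^2$ elsewhere. Together with the first statement, this gives

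$$\int Z^2e^{2h}dx\le Cq^{-4}\max_VZ^2. \tag{25}$$

By (9), $Ze^h\le\tilde O(1)\max_VZ$. Taking logarithms gives the second statement. ∎

### The emission angle

*Proof of Theorem 2(a).* Put the origin at a vertex of $V$ where $\theta$ is largest, and set $\theta(0)=0$. Let $n_1,n_2$ be the distances to the lines of the two walls meeting there. With the parameters of (4) for $k=k_*$, define

$$w_*=r_*+i\theta_*=\tfrac12\log(1-k_*^2)-ik_*\mathbf e\cdot x+G(n_1)+G(n_2),$$

$$G(n)=\log\frac{\tanh\lambda n}{F(n)}-i\nu\log(1+e^{-2\lambda n}).$$

Here $\operatorname{Re}G=O(q^2e^{-n})$ and $\operatorname{Im}G=O(qe^{-n})$, and the same holds for two derivatives. The residual $E=\mathcal N_{k_*}(w_*)$ satisfies

$$f|\operatorname{Re}E|+qf|\operatorname{Im}E|\le Cq^2e^{-c|x|}\quad\text{for }|x|\le cR. \tag{26}$$

Indeed, where $n_1\le n_2$, replacing $f$ by $F(n_1)$ and dropping $G(n_2)$ gives the exact solution (4), up to a constant phase. Both changes are exponentially small in $|x|$. For $|x|>cR$, the bound (26) holds without the exponential. That region is negligible below, because every integral carries a factor $Z_0$.

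Put $y=r-r_*$, $v=\theta-\theta_*$ and $W=q^2+e^{-\delta_1d/2}$.

*Step 1: the phase in the wall layer.* We have $\nabla v=\tilde O(q)$, and (24) gives $\int Z_0^2|\nabla v|^2dx=\tilde O(q^{-1})$. We claim that

$$\int Z_0^2W|\nabla v|^2dx=\tilde O(q^{1/4}). \tag{27}$$

The region where $W\le2q^2$ contributes $\tilde O(q)$. In the rest, $d\le C\log(1/q)$. Put $\ell'=q^{-7/4}$ and $\ell=q^{-3/2}$. The part with $|x|\le C\ell'$ contributes $\tilde O(q^2\ell')=\tilde O(q^{1/4})$.

Around any other point $x$ of the layer, take a cutoff $\zeta$ on the scale $\ell'$. Choose it as a product of functions of $\tau$ and $n$, equal to $1$ within distance $\ell'/2$ of $x$, with $\partial_n\zeta=0$ for $n\le\ell'$.

On its support, the bound on $\nabla\log(f/F)$ gives $L\zeta=O(\ell'^{-2})$ and shows that $E$ itself is exponentially small. By (13), both $L\theta$ and $L\theta_*$ equal $-q(1-f^2)+\tilde O(q^3)$ there. Hence $L[\zeta(v-v(x))]=\tilde O(q^{11/4})$. Equations (10)–(12) give

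$$|\nabla v(x)|^2\le\frac C{\ell^2}\int_{|x'-x|\le\ell'/2}e^{-|x-x'|^2/5\ell^2}|\nabla v(x')|^2dx'+\tilde O(q^{5/2}).$$

Multiply by $Z_0^2W$ and integrate over the layer, using (8). Since $Z_0$ varies by a bounded factor on the scale $\ell'$, the result is $\tilde O(\ell^{-1}q^{-1}+q^{5/2}q^{-2})=\tilde O(q^{1/2})$. This proves (27).

*Step 2: the amplitude.* Subtracting the real parts of the equations for $w$ and $w_*$ gives

$$(-L+2f^2)y=\operatorname{Re}E+\tilde O(q)|\nabla v|+\tilde O(q^2)(|y|+|\nabla y|).$$

Test this with $Z_0^2Wy$, decreasing $\delta_1$ if necessary to absorb the gradient of the weight. Lemma 1(b), (26) and (27) give

$$\int Z_0^2W\big(y^2+|\nabla y|^2+q^2|\nabla v|^2\big)dm=\tilde O(q^{9/4}). \tag{28}$$

*Step 3: the frequency.* Put $E_1=\operatorname{Im}E-q\operatorname{Re}E$. Subtracting the two versions of (14) gives

$$\begin{aligned}q(k^2-k_*^2)={}&[Lv+q\nabla(\theta+\theta_*)\cdot\nabla v]+E_1\\&+2\nabla y\cdot\nabla\theta+2\nabla r_*\cdot\nabla v-qLy-q\nabla(r+r_*)\cdot\nabla y.\end{aligned}$$

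Integrate against $\omega\,dm$, where $\omega=e^{q(\theta+\theta_*)}=(1+O(q^2))ZZ_0$. The square bracket integrates to zero exactly. In the second line, integration by parts gives

$$\int\omega\nabla y\cdot\nabla\theta\,dm=-\int\omega y\,[L\theta+q\nabla(\theta+\theta_*)\cdot\nabla\theta]\,dm,$$

$$-q\int\omega Ly\,dm=q^2\int\omega\nabla(\theta+\theta_*)\cdot\nabla y\,dm.$$

Since $|L\theta|\le\tilde O(q)W$ and $|\nabla r_*|\le Cq^2W$, the whole second line contributes at most

$$\tilde O(q)\int ZZ_0W(|y|+|\nabla y|+q|\nabla v|)\,dm.$$

By (25) and (9), $\int Z^2W\,dm=\tilde O(q^{-2})$. The Cauchy-Schwarz inequality and (28) bound the contribution by $\tilde O(q^{9/8})$. Therefore

$$q(k^2-k_*^2)\int\omega\,dm=\int\omega E_1\,dm+o(q). \tag{29}$$

On the left, $\int\omega\,dm\sim\tan\phi/(2\kappa^2)$. This follows from part (b) on $|x|\le Nq^{-2}$, and from (25) and Cauchy-Schwarz outside, on letting $N\to\infty$.

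On the right, $\omega=\tilde O(1)$ everywhere, and $\omega-1=\tilde O(q^2)(1+|x|)$ near the vertex. By (26), we may restrict the integral to $T_\ell$, now with $\ell=q^{-1/2}$, and replace $\omega E_1$ by

$$\operatorname{Im}E=L\theta_*+q(1-f^2)+O(q^3).$$

The integral of $L\theta_*$ is the flux of $f^2\nabla\theta_*$ through the two outer sides of $T_\ell$, each of length $\ell\tan\phi$. Since $\int_0^\infty(1-F^2)=\sqrt2$, this flux is

$$-2k_*\cos\phi\,(\ell\tan\phi-\sqrt2)+o(q)=q\Big(\frac43\cot\phi-\frac{2\sqrt2}3\ell\Big)+o(q).$$

By (20) and (6), the right side of (29) is thus $qS(\phi)+o(q)$. Hence

$$k^2=k_*^2\big[1+2q^2S(\phi)\cot\phi+o(q^2)\big].$$

Equation (5) turns this into $\sin^2\chi=\sin^2\phi\,[1-2q^2S(\phi)\cot\phi+o(q^2)]$, which is (7). ∎

### The square

*Proof of Theorem 2(c).* By uniqueness, $\theta$ has the symmetries of the square. We work in one quadrant $(0,a)^2$, with $Z=1$ at the corner. Here $\mu\sim2\gamma^2$ and $\gamma a\ge c/q$.

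For fixed small $\epsilon>0$, use in (23)

$$\xi_j=-\gamma(1-\epsilon\gamma x_j)_+,\qquad h=(1-\epsilon)\sum_j(\gamma x_j-1/\epsilon)_+,$$

extended by symmetry. Outside the corner squares of side $1/(\epsilon\gamma)$, the bracket is at least $(\epsilon-\epsilon^2-o(1))\gamma^2$. As in (25), $Ze^h=\tilde O(1)$. Since $\epsilon$ is arbitrary,

$$\log Z\le-\gamma(x_1+x_2)+o(\gamma a). \tag{30}$$

Let $\Phi(x_1)$ be the average of $\log Z$ over $x_2$ with weight $e^{-2\gamma x_2}$. It differs from $\log Z(x_1,0)$ by $\tilde O(1)$. Equation (22) with $Z_1=e^{-\gamma x_2}$ shows that the mean of $\Phi'^2$ on $(0,a)$ is at most $(1+o(1))\gamma^2$. By (30), the mean of $\Phi'$ is at most $-(1-o(1))\gamma$. Hence $\Phi'/\gamma\to-1$ in mean square, and $\log Z(x_1,0)=-\gamma x_1+o(\gamma a)$.

Comparing with (30) at $x_2=a$, the mean of $\partial_2\log Z$ over the quadrant is at most $-(1-o(1))\gamma$. The same holds for $\partial_1\log Z$. By (22) with $Z_1=1$, the mean of $|\nabla\log Z|^2$ is $(2+o(1))\gamma^2$. Expanding the square, the mean of $|\nabla\log Z+\gamma(1,1)|^2$ is $o(\gamma^2)$. This is the first claim.

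It remains to bound $S=S(\pi/4)$. Let $f=f_{\pi/4}$, the saddle solution of Dang, Fife and Peletier [1992], and integrate over $T_\ell=(0,\ell)^2$. Multiplying its equation by $f$, and by $x\cdot\nabla f$ as in Pohozaev's identity, gives as $\ell\to\infty$

$$\int|\nabla f|^2=\int f^2(1-f^2)+o(1),\qquad\int(1-f^2)^2=\frac{4\sqrt2}3\ell+o(1). \tag{31}$$

The product $\hat f=F(x_1)F(x_2)$ is a supersolution, because

$$\nabla^2\hat f+\hat f-\hat f^3=-\hat f\,(1-F(x_1)^2)(1-F(x_2)^2).$$

So $f\le\hat f$, and $\int(1-f^2)\ge2\sqrt2\,\ell-2+o(1)$. Subtracting the second identity in (31) gives $S\ge4/3-2=-2/3$.

For the other bound, (31) shows that the energy $\int[\frac12|\nabla f|^2+\frac14(1-f^2)^2]$ equals $\frac{2\sqrt2}3\ell+\frac S2-\frac23+o(1)$. The energy of $\hat f$ is $\frac{2\sqrt2}3\ell-\frac79+o(1)$, as follows from

$$\int_0^\infty F'^2=\frac{\sqrt2}3,\qquad\int_0^\infty(1-F^2)=\sqrt2,\qquad\int_0^\infty(1-F^4)=\frac{4\sqrt2}3.$$

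Being a limit of minimizers, $f$ minimizes the energy for its own boundary values. By (20), it is exponentially close to $\hat f$ near the outer sides. Hence $S/2-2/3\le-7/9$, that is, $S\le-2/9$. ∎

## 3. Conclusions

For small $|\beta-\alpha|$, Dirichlet walls sustain a stable target in convex domains of any fixed shape, however large. In a large polygon the smallest angle sets the frequency. To leading order, the shift $\beta-\Omega$ is $1/\sin^2\phi$ times that of a single wall emitting normally.

The straight-front rule of Eguíluz et al. [2001] is the first term of Eq. (7). The next term is fixed by a real, parameter-free problem in the wedge. In the square it cannot vanish:

$$\frac\pi4+\frac29q^2+o(q^2)\le\chi\le\frac\pi4+\frac23q^2+o(q^2).$$

At the selected frequency, the exact waves of two orthogonal walls therefore cannot join into one plane wave. This agrees with the mismatch seen in the original simulations.

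The results have limits. The threshold $q_0$ is not computed, and we do not claim to reach the simulated values such as $\alpha=2$, $\beta=-0.2$. The basin of attraction and the relaxation rate may depend on the size of the domain. The angle $\chi$ is defined through the frequency, and the local direction of the waves is controlled only to leading order. States containing defects are not treated.
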